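\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title{On varieties of maximal Albanese dimension with $\chi=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\rw}{\rightarrow}
\newcommand{\drw}{\dashrightarrow}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{Rema}{\bf Remark}
\numberwithin{equation}{section}

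\begin{document}
\begin{abstract}
Chen, Debarre and Jiang proposed a conjecture on the structure of varieties of general type and of maximal Albanese dimension with $\chi(\omega)=0$. We disprove it in every dimension $n\geq 4$. We also show that each such $n$-fold is fibred by covers of abelian varieties of degree at most $2^{n-1}$, so that it is covered by curves whose gonality is bounded in terms of $n$.
\end{abstract}
\maketitle

\section{\bf Introduction}
The ground field is $\bC$. For a nonsingular projective variety $X$ we write $\chi(X):=\chi(X,\omega_X)$.

Green and Lazarsfeld \cite{GL} proved that $\chi(X)\geq 0$ when $X$ has maximal Albanese dimension. Koll\'ar \cite{Kol} expected the inequality to be strict when $X$ is also of general type. Ein and Lazarsfeld \cite{EL} showed the following:
\begin{itemize}
\item[$\diamond$] if $\chi(X)=0$, then the Albanese image of $X$ is fibred by tori;
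\item[$\diamond$] if $C_j\rw E_j$ ($j=1,2,3$) are ramified double covers of elliptic curves, then a resolution of the quotient of $C_1\times C_2\times C_3$ by the diagonal involution is of general type and has $\chi=0$.
\end{itemize}

Let ${\mathfrak X}_n$ be the class of nonsingular projective $n$-folds of general type and of maximal Albanese dimension with $\chi=0$. It has been studied by Chen--Debarre--Jiang \cite{CDJ} and by Chen--Jiang \cite{CJ}. The table compares what they obtained in dimension 3 and in higher dimensions.
\medskip

\begin{center}
{\small
\begin{tabular}{c|c}
{\bf $X\in{\mathfrak X}_3$} & {\bf $X\in{\mathfrak X}_n$, $n\geq 4$}\\
\hline\hline
$\Alb(X)$ has 3 simple factors & $\Alb(X)$ has at least 3 simple factors\\
\hline
an \'etale cover is birational to & structure known for 3 simple factors;\\
an Ein--Lazarsfeld 3-fold & conjectural in general\\
\hline
covered by curves of gonality $\leq 4$ & ?\\
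\hline\hline
\end{tabular}}
\end{center}
\medskip

The paper \cite{CDJ} ends with the following prediction.
\medskip

\noindent{\bf Conjecture} (Chen--Debarre--Jiang). {\em Let $X\in{\mathfrak X}_n$. Then there are a composition $X'\rw X$ of modifications and abelian \'etale covers and a fibration $g:X'\rw Y$, with $0<\dim Y<n$ and with general fiber $F$, such that either $g$ is isotrivial or $\chi(F)=0$.}
\medskip

It holds for $n=3$ by the classification in \cite{CDJ}. The last line of the table is another consequence of that classification.
\medskip

\noindent{\bf Theorem 0.} {\em Every $X\in{\mathfrak X}_3$ is covered by curves of gonality at most $4$.}
\begin{proof}
By \cite{CDJ}, there is a dominant rational map $C_1\times C_2\times C_3\drw X$, where each $C_j$ is a double cover of an elliptic curve. The curves $C_1\times\{\text{point}\}$ have gonality at most 4, and so do their images.
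\end{proof}

Our first result settles the conjecture, in the negative, in all remaining dimensions.

\begin{thm}\label{main1}
For every $n\geq 4$ there is a variety $X\in{\mathfrak X}_n$ with the following property. Let $X'$ be any nonsingular projective $n$-fold with $\chi(X')=0$ which admits a dominant rational map to $X$. Let $g:X'\rw Y$ be any fibration with $0<\dim Y<n$ and with general fiber $F$. Then
\begin{itemize}
\item[(1)] $\chi(F)>0$;
\item[(2)] $g$ is not isotrivial, even birationally (see Definition \ref{iso}).
\end{itemize}
\end{thm}

Modifications and \'etale covers preserve the condition $\chi=0$. Thus the theorem applies to every $X'$ allowed in the conjecture. The varieties are explicit.
\medskip

\noindent{\bf Example A.} Let $E$ be an elliptic curve and $f$ a rational function on $E$ with a simple zero. Denote by $(x_1,x_2,x_3,t)$ a point of $E^4$. Adjoin to $\bC(E^4)$ the square roots of the three functions
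\begin{gather*}
f(x_1)f(x_2)f(x_3),\\
f(x_1+t)f(x_2+t)f(x_3),\qquad f(x_1+t)f(x_2)f(x_3+t).
\end{gather*}
Any nonsingular projective model of the resulting field satisfies Theorem \ref{main1} with $n=4$.
\medskip

The second result gives a fibration which does exist on every member of ${\mathfrak X}_n$. It extends Theorem 0 to all dimensions.

\begin{thm}\label{main2}
Let $X$ be a nonsingular projective $n$-fold with $\chi(X)=0$. Let $a:X\rw A$ be a morphism to an abelian variety, generically finite onto its image. Then there is an abelian subvariety $B\subset A$, of dimension $b\geq 1$, such that $a(X)+B=a(X)$ and the following hold.
\begin{itemize}
\item[(1)] Each component of a general fiber of $X\rw a(X)/B$ is a generically finite cover, of degree at most $2^{n-b}$, of an abelian variety isogenous to $B$.
\item[(2)] $X$ is covered by curves of gonality at most $3^n\,n!$.
\end{itemize}
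\end{thm}

In the language of \cite{BDELU}, a variety of maximal Albanese dimension has $\chi>0$ as soon as its covering gonality exceeds $3^n\,n!$. We have not tried to optimize this number. The bound in (1), on the other hand, has to be exponential.
\medskip

\noindent{\bf Example B.} For every odd $n\geq 3$ there is a variety $X\in{\mathfrak X}_n$, with surjective Albanese map, such that $e_B(X)\geq 2^{(n-1)/3}$ for every nonzero abelian subvariety $B\subset\Alb(X)$. Here $e_B(X)$ is the degree which is bounded in the proof of (1). See Definition \ref{ess} and Subsection \ref{exB}.

\begin{Rema}
The quotient of a product by a finite group acting diagonally carries an isotrivial fibration. Hence no \'etale cover of a variety in Theorem \ref{main1} is birational to such a quotient.
\end{Rema}

\begin{Rema}
The main tool taken from the literature is the Chen--Jiang decomposition (Theorem \ref{CJ}). Lemmas \ref{ueno} and \ref{crit} recast, in the form that we need, the analysis of the condition $\chi=0$ in \cite{EL,CDJ,CJ}. Property (1) in Theorem \ref{main1} is that of the primitive varieties of \cite{CJ}.
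\end{Rema}

The proofs rest on three points.
\begin{itemize}
\item[$\diamond$] A cover of an abelian variety has $\chi=0$ exactly when no irreducible constituent of its monodromy representation has an ample branch divisor.
\item[$\diamond$] On a power of one elliptic curve, the directions of the branch divisors can satisfy linear relations. Such relations prevent isotriviality and are compatible with $\chi=0$.
\item[$\diamond$] If some constituent is branched along $s$ given divisors, then all such constituents together fill at least a fraction $2^{-s}$ of the representation. Comparing dimensions then produces a fibration of small degree.
\end{itemize}
\medskip

Three symbols are used throughout:
\smallskip

{\small
\noindent $\Stab(Z)$ is the group of translations preserving a closed subset $Z$ of an abelian variety;

\noindent $S^0$ is the identity component of an algebraic group $S$;

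\noindent $\bC[\Omega]$ is the permutation representation attached to a finite $G$-set $\Omega$.}

\section{\bf The setting, definitions and lemmas}

A {\it fibration} is a surjective morphism with connected fibers onto a normal projective variety. We use freely that a rational map from a nonsingular variety to an abelian variety is a morphism, and that an abelian variety has only countably many abelian subvarieties.

\subsection{\bf The setting}\label{set}\

Let $X$ be a nonsingular projective variety, $A$ an abelian variety and $a:X\rw A$ a morphism which is generically finite onto its image.

\begin{defn}\label{ess}
Let $B\neq 0$ be an abelian subvariety of $\Stab(a(X))$. Let $T\subset a(X)$ be a general coset of $B$ and $F$ a component of $a^{-1}(T)$. Then $F\rw T$ is surjective and generically finite. Let $T'\rw T$ be the largest connected \'etale cover through which it factors. We set
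$$e_B(X):=\deg(F\rw T')=\frac{\deg(F\rw T)}{[\pi_1(T):a_*\pi_1(F)]}.$$
\end{defn}

The varieties $F$ are the general fibers of the Stein factorization of $X\rw a(X)/B$. They form a connected smooth family, so $e_B(X)$ does not depend on the choices. Note that $T'$ is an abelian variety isogenous to $B$.

\begin{defn}\label{iso}
A fibration $g:X\rw Y$ is {\it birationally isotrivial} if there are nonsingular projective varieties $F$ and $Y'$, a generically finite surjective morphism $Y'\rw Y$ and a dominant rational map $F\times Y'\drw X$ over $Y$ which, for general $y\in Y'$, maps $F\times\{y\}$ birationally onto a fiber of $g$.
\end{defn}

This holds whenever the general fibers of $g$ are isomorphic, or only birational, to each other (see \cite{BBG}).

Suppose now that $a$ is surjective. Let $\tilde K$ be the Galois closure of $\bC(X)$ over $\bC(A)$, and set
$$G:=\Gal(\tilde K/\bC(A)),\qquad H:=\Gal(\tilde K/\bC(X)),\qquad \Omega:=G/H.$$
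For a prime divisor $D\subset A$, let $I_D\subset G$ be the subgroup generated by all inertia groups over $D$. It is a normal subgroup. We say that a representation $\rho$ of $G$ is {\it branched along $D$} if $I_D$ acts non-trivially on it. Put
$$B(\rho):=\Big(\bigcap_{\rho\text{ branched along }D}\Stab(D)\Big)^0,$$
with $B(\rho)=A$ if there is no such $D$. For an abelian subvariety $B\subset A$, a prime divisor of $A$ either is $B$-invariant or dominates $A/B$.

Choose a $G$-equivariant nonsingular projective model $\tilde a:\tilde X\rw A$ of $\tilde K$. For each irreducible representation $\rho$ of $G$, set
$$\FF_\rho:=\Hom_G(\rho,\tilde a_*\omega_{\tilde X}).$$
This is a torsion free sheaf, of rank $\dim\rho$ by the normal basis theorem, and $\tilde a_*\omega_{\tilde X}=\bigoplus_\rho\rho\otimes\FF_\rho$. A rational top form is regular along a divisorial valuation if and only if its pull-back is regular along the extensions of that valuation. Hence
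\begin{equation}\label{dec}
a_*\omega_X=(\tilde a_*\omega_{\tilde X})^H=\bigoplus_\rho\rho^H\otimes\FF_\rho.
\end{equation}
By Frobenius reciprocity, $\rho^H\neq 0$ if and only if $\rho$ occurs in $\bC[\Omega]$.

\subsection{\bf Known results}\

In this subsection $a:X\rw A$ is generically finite onto its image, and need not be surjective.

\begin{fact}\label{GV}
One has $R^ia_*\omega_X=0$ for $i>0$ by Grauert--Riemenschneider vanishing. By \cite{GL},
$$\chi(X)=\chi(A,a_*\omega_X)=h^0(X,\omega_X\otimes a^*\alpha)\geq 0$$
for general $\alpha\in\Pic^0(A)$. In particular, $\chi(X')\geq\chi(X)$ for every generically finite dominant rational map $X'\drw X$.
\end{fact}

\begin{fact}\label{Kaw}
(Kawamata \cite[Theorem 13]{Kaw}) If $X$ is not of general type, then $e_B(X)=1$ for some nonzero abelian subvariety $B\subset\Stab(a(X))$.
\end{fact}

\begin{thm}\label{CJ}
{\rm (Chen--Jiang \cite[Theorem 1.1]{CJ}; see \cite[\S3]{LPS} for direct summands)} Every direct summand $\FF$ of $a_*\omega_X$ is a finite direct sum
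$$\FF\cong\bigoplus_i p_i^*\GG_i\otimes\tau_i,$$
where $p_i:A\rw A/B_i$ is the quotient by an abelian subvariety, $\GG_i$ is a nonzero M-regular sheaf and $\tau_i\in\Pic^0(A)$ is a torsion element.
\end{thm}

The only property of nonzero M-regular sheaves that we need is that they have positive Euler characteristic (see \cite{PP}). A summand with $B_i\neq 0$ has Euler characteristic zero by Riemann--Roch. Thus $\chi(A,\FF)\geq 0$, and equality holds if and only if all the $B_i$ are nonzero.

\subsection{\bf Three lemmas}\

\begin{lem}\label{ueno}
Let $a:X\rw A$ be generically finite onto its image $Z$, and let $B_0:=\Stab(Z)^0$. If $\chi(X)=0$, then $B_0\neq 0$ and every component of a general fiber of $X\rw Z/B_0$ has $\chi=0$.
\end{lem}
\begin{proof}
Apply Theorem \ref{CJ} to $a_*\omega_X$. All the $B_i$ are nonzero. Since $a_*\omega_X$ is a torsion free $\OO_Z$-module, each summand has support $Z$. Hence $B_i\subset B_0$ for all $i$, and $B_0\neq 0$.

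Let $T\subset Z$ be a general coset of $B_0$ and $X_T:=a^{-1}(T)$. Generic base change and adjunction give $(a_*\omega_X)|_T\cong a_*\omega_{X_T}$. The restriction to $T$ of the $i$-th summand is, up to a torsion line bundle, a pull-back from $T/B_i$. So its Euler characteristic is zero. It follows that $\chi(X_T,\omega_{X_T})=0$. Each component of $X_T$ has $\chi\geq 0$ by Fact \ref{GV}, whence the statement.
\end{proof}

\begin{lem}\label{crit}
Assume that $a$ is surjective. Then $\chi(X)=0$ if and only if $B(\rho)\neq 0$ for every irreducible constituent $\rho$ of $\bC[\Omega]$.
\end{lem}
\begin{proof}
We have $\chi(A,\FF_\rho)\geq 0$ for all $\rho$. By (\ref{dec}), it is enough to prove that $\chi(A,\FF_\rho)=0$ if and only if $B(\rho)\neq 0$.

Assume $B:=B(\rho)\neq 0$. Let $X_\rho$ be a nonsingular projective model of $\tilde K^{\ker\rho}$. The branch divisor of this field over $A$ is $B$-invariant. By the purity of the branch locus, each component of a general fiber of $X_\rho\rw A/B$ is birational to an \'etale cover of a coset of $B$. Take $\alpha\in\Pic^0(A)$ such that $\alpha|_B$ is not torsion. Then $\omega_{X_\rho}\otimes\alpha$ has no nonzero section on those fibers, hence none on $X_\rho$. By semicontinuity and Fact \ref{GV}, $\chi(X_\rho)=0$. Since $\FF_\rho$ is a summand of the direct image of $\omega_{X_\rho}$, we get $\chi(A,\FF_\rho)=0$.

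Conversely, assume $\chi(A,\FF_\rho)=0$. By Theorem \ref{CJ}, $\FF_\rho$ has a nonzero direct summand $p^*\GG\otimes\tau$, where $p:A\rw A/B$, $b:=\dim B>0$ and $\tau^{\ell}\cong\OO_A$ for some $\ell>0$. The sheaf $\GG$ has positive rank because $\FF_\rho$ is torsion free. Set $L:=\bC(A/B)$, and let $A_\eta$ and $\tilde X_\eta$ be the generic fibers over $A/B$. Then $\OO_{A_\eta}$ is a direct summand of $(\FF_\rho\otimes\tau^{-1})|_{A_\eta}$, and $H^b(A_\eta,\OO_{A_\eta})\neq 0$. By Fact \ref{GV},
$$\Hom_G\big(\rho,H^b(\tilde X_\eta,\omega_{\tilde X_\eta}\otimes\tilde a^*\tau^{-1})\big)=H^b(A_\eta,\FF_\rho\otimes\tau^{-1})\neq 0.$$
By Serre duality over $L$, every element of $G$ which acts trivially on
$$V:=H^0(\tilde X_\eta,\tilde a^*\tau)$$
therefore acts trivially on $\rho$.

Let $D\subset A$ be a prime divisor dominating $A/B$. We show that $I_D$ acts trivially on $V$. Fix a nonzero rational section $\sigma$ of $\tau$. Then $u:=\sigma^\ell$ is a rational function on $A$ whose divisor is divisible by $\ell$. Write an element of $V$ as $h\cdot\tilde a^*\sigma$ with $h\in\tilde K$. Its $\ell$-th power $c:=h^\ell u$ lies in $H^0(\tilde X_\eta,\OO)$, so $c$ is algebraic over $L$. Thus $h$ belongs to the compositum of the fields
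$$\bC(A)(u^{1/\ell})\qquad\text{and}\qquad \bC(A)(c^{1/\ell}).$$
The first is unramified over every prime divisor of $A$. The second is unramified over $D$, since $\OO_{A,D}$ contains $L$ and $L(c^{1/\ell})$ is a finite separable extension of $L$. Hence all inertia groups over $D$ fix $h$.

So $\rho$ is branched only along $B$-invariant divisors, that is, $B\subset B(\rho)$.
\end{proof}

The last lemma is about finite groups. Its final step is the uncertainty principle for permutation modules (see \cite{GGI}). For abelian groups, related estimates appear in work on coverings by cosets, such as \cite{Sz}.

\begin{lem}\label{count}
Let a finite group $G$ act transitively on $\Omega$, and let $N_1,\dots,N_s$ be normal subgroups. Let $M\subset\bC[\Omega]$ be the sum of all irreducible submodules on which each $N_j$ acts non-trivially. If $M\neq 0$, then $\dim M\geq 2^{-s}|\Omega|$.
\end{lem}
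\begin{proof}
Let $\pi_j\in\bC[G]$ be the average of the elements of $N_j$. Since $N_j$ is normal, $\pi_j$ acts on an irreducible module as $1$ if $N_j$ acts trivially, and as $0$ otherwise. So $(1-\pi_1)\cdots(1-\pi_s)$ is the projector onto $M$, and it is nonzero.

This projector is the average of the operators $(1-\gamma_1)\cdots(1-\gamma_s)$ with $\gamma_j\in N_j$. Hence
$$v:=(1-\gamma_1)\cdots(1-\gamma_s)\,x\neq 0$$
for some $\gamma_j\in N_j$ and some $x\in\Omega$. The operator used here kills every irreducible submodule on which some $N_j$ acts trivially. Thus $v\in M$. The support of $v$ has at most $2^s$ elements.

The supports of the $G$-translates of $v$ cover $\Omega$. Choose translates one after another, each containing in its support a point not covered before, until $\Omega$ is covered. We obtain at least $2^{-s}|\Omega|$ linearly independent vectors of $M$.
\end{proof}

\section{\bf Proof of Theorem \ref{main1} (Part 1)}

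\subsection{\bf A class of covers of $E^n$}\label{cov}\

Fix an elliptic curve $E$ and a rational function $f$ on $E$ such that the set $\Sigma\subset E$ of points where $f$ has odd order is not empty. Put $A:=E^n$. We regard a vector $\lambda\in\bZ^n$ as a homomorphism $\lambda:A\rw E$. Suppose given:
\begin{itemize}
\item[(i)] a finite set $\Lambda\subset\bZ^n$ of pairwise linearly independent vectors which spans $\bQ^n$;
\item[(ii)] a linear subspace $W\subset\bF_2^\Lambda$, whose elements we view as subsets of $\Lambda$, such that every $\lambda\in\Lambda$ belongs to some $w\in W$.
\end{itemize}
For $w\in W$, set $u_w:=\prod_{\lambda\in w}f\circ\lambda$. Let $X=X(\Lambda,W)$ be a nonsingular projective model of
$$\bC(A)\big(\sqrt{u_w}\ :\ w\in W\big),$$
and let $a:X\rw A$ be the induced morphism.

The divisors $\lambda^{-1}(\Sigma)$ are reduced, and by (i) no two of them share a component. So $u_w$ has odd order exactly along $\sum_{\lambda\in w}\lambda^{-1}(\Sigma)$. By Kummer theory, $a$ is generically Galois and the characters of its Galois group are indexed by $W$. The character $\rho_w$ is branched exactly along the components of this divisor.

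Let $B\neq 0$ be an abelian subvariety of $A$ and $T$ a general coset of $B$. If $\lambda|_B=0$, then $f\circ\lambda$ is a nonzero constant on $T$. Otherwise $\lambda|_T:T\rw E$ is smooth and surjective. Moreover $T$ meets each $\lambda^{-1}(\Sigma)\cap\mu^{-1}(\Sigma)$, for $\lambda\neq\mu$, in codimension at least two. Therefore $u_w|_T$ is a nonzero rational function, which has odd order exactly along the reduced divisor
\begin{equation}\label{Dw}
D_{w,T}:=\sum_{\lambda\in w,\ \lambda|_B\neq 0}(\lambda|_T)^{-1}(\Sigma).
\end{equation}
Fix a proper closed $B$-invariant subset $\Xi_B\subset A$ containing all cosets for which this fails.

We shall impose two conditions.
\begin{itemize}
\item[(C1)] No $w\in W$ spans $\bQ^n$.
\item[(C2)] The hyperplanes of $\bQ^n$ which are spanned by members of $W$ have intersection $0$.
\end{itemize}
\medskip

{\bf Claim \ref{cov}.1.} {\em Let $W_B:=\{w\in W\mid \lambda|_B=0\text{ for all }\lambda\in w\}$. Then $e_B(X)=|W/W_B|$. In particular, $X$ is of general type.}
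\begin{proof}
A component $F$ of $a^{-1}(T)$ has function field $\bC(T)(\sqrt{u_w|_T}: w\in W)$. By (\ref{Dw}) and purity, the subfield which corresponds to the largest \'etale cover of $T$ is generated by the roots with $w\in W_B$. Also $W_B$ contains every $w$ for which $u_w|_T$ is a square. This gives the formula.

By (i), some $\lambda\in\Lambda$ is nonzero on $B$. By (ii), $W_B\neq W$. So $e_B(X)>1$ for all $B\neq 0$, and Fact \ref{Kaw} applies.
\end{proof}

{\bf Claim \ref{cov}.2.} {\em If {\rm (C1)} holds, then $\chi(X)=0$.}
\begin{proof}
The group $B(\rho_w)$ contains $(\bigcap_{\lambda\in w}\ker\lambda)^0$, which is nonzero by (C1). Now use Lemma \ref{crit}.
\end{proof}

In the next two claims, $X'$ is a nonsingular projective $n$-fold with a dominant rational map to $X$, and $a':X'\rw A$ is the induced morphism.
\medskip

{\bf Claim \ref{cov}.3.} {\em Assume {\rm (C2)}. If $g:X'\rw Y$ is a fibration with $0<\dim Y<n$, then its general fiber $F$ has $\chi(F)>0$.}
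\begin{proof}
Since $\chi$ is constant in smooth families, we may take $F$ very general. Then $F$ is generically finite onto $Z:=a'(F)$, and $Z$ is contained in none of the sets $\Xi_B$.

Suppose $\chi(F)=0$ and set $B:=\Stab(Z)^0$. We have $B\neq A$ since $\dim Z<n$. By Lemma \ref{ueno}, $B\neq 0$, and a component $F_0$ of the fiber of $F$ over a general coset $T\subset Z$ of $B$ has $\chi(F_0)=0$. We may assume $T\not\subset\Xi_B$.

For each $w\in W$ spanning a hyperplane, $\Gamma_w:=(\bigcap_{\lambda\in w}\ker\lambda)^0$ is an elliptic curve. By (C2), the tangent lines of these curves span the tangent space of $A$. So $\Gamma_w\not\subset B$ for one such $w$. The morphism $(\lambda)_{\lambda\in w}:T\rw E^{w}$ is then finite. Hence $D_{w,T}$ is ample.

Let $T_w$ be a nonsingular projective model of $\bC(T)(\sqrt{u_w|_T})$. It is a double cover of $T$ whose branch divisor is ample, and thus has finite stabilizer. Lemma \ref{crit} gives $\chi(T_w)>0$.

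The rational function $\sqrt{u_w}$ on $X'$ is regular wherever $u_w\circ a'$ is regular. So it restricts to $F_0$, and $F_0$ dominates $T_w$. By Fact \ref{GV}, $\chi(F_0)\geq\chi(T_w)>0$, a contradiction.
\end{proof}

{\bf Claim \ref{cov}.4.} {\em Assume {\rm (C2)} and $\chi(X')=0$. Then the Albanese map of $X'$ is surjective, and $\Alb(X')\rw A$ is an isogeny.}
\begin{proof}
Let $Z$ be the Albanese image of $X'$ and $B_0:=\Stab(Z)^0$. By Lemma \ref{ueno}, the Stein factorization of $X'\rw Z/B_0$ has positive dimensional general fibers with $\chi=0$. By Claim \ref{cov}.3, $Z/B_0$ is a point. Thus $Z$ is a coset of $B_0$. As $Z$ generates $\Alb(X')$, we get $Z=\Alb(X')$. This abelian variety has dimension $n$ and maps onto $A$.
\end{proof}

\subsection{\bf The choice of $\Lambda$ and $W$}\label{choice}\

Let $n\geq 4$ and $m:=n-1$. Denote by $x_1,\dots,x_m,t$ the standard basis of $\bZ^n$, that is, the projections $A\rw E$. Set
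$$\Lambda:=\{x_j,\ x_j+t\mid 1\leq j\leq m\},$$
$${\mathcal C}:=\{c\in\bF_2^m\mid c_1+c_2+c_3=0\}.$$
For $c\in{\mathcal C}$, with its coordinates represented by $0$ and $1$, put
$$w_c:=\{x_1+c_1t,\ \dots,\ x_m+c_mt\}.$$
Let $W\subset\bF_2^\Lambda$ be the span of the $w_c$. Conditions (i) and (ii) hold, since each coordinate takes both values on ${\mathcal C}$. For $n=4$ we recover Example A.
\medskip

{\bf Claim \ref{choice}.1.} {\em The pair $(\Lambda,W)$ satisfies {\rm (C1)} and {\rm (C2)}.}
\begin{proof}
We have $w_c+w_{c'}+w_{c''}=w_{c+c'+c''}$. So every element of $W$ has the form $w_c$ or $w_c+w_{c'}$. The set $w_c$ has only $n-1$ elements. The set $w_c+w_{c'}$ consists of the vectors $x_j$ and $x_j+t$ with $c_j\neq c'_j$. Since $c+c'\in{\mathcal C}$, we have $c_j=c'_j$ for some $j\leq 3$, and then no element of $w_c+w_{c'}$ involves $x_j$. This proves (C1).

The set $w_c$ spans the hyperplane orthogonal to $(-c_1,\dots,-c_m,1)$. The set ${\mathcal C}$ contains $0$, the three vectors
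$$(1,1,0,0,\dots,0),\quad(1,0,1,0,\dots,0),\quad(0,1,1,0,\dots,0),$$
and the $j$-th unit vector for every $j>3$. These span $\bQ^m$. Hence the vectors $(-c_1,\dots,-c_m,1)$ span $\bQ^n$, which proves (C2).
\end{proof}

Claims \ref{cov}.1--\ref{cov}.3 now show that $X=X(\Lambda,W)$ belongs to ${\mathfrak X}_n$ and satisfies Theorem \ref{main1}(1).

\section{\bf Proof of Theorem \ref{main1} (Part 2)}

Keep $X$ as in Subsection \ref{choice}. Let $X'$ and $g:X'\rw Y$ be as in Theorem \ref{main1}, and suppose that $g$ is birationally isotrivial. Take $F\times Y'\drw X'$ as in Definition \ref{iso}. Its composition with $a'$ is a surjective, generically finite morphism $F\times Y'\rw A$. Like every morphism from a product of projective varieties to an abelian variety, it has the form
$$(z,y)\mapsto\varphi(z)+\psi(y)$$
for some morphisms $\varphi:F\rw A$ and $\psi:Y'\rw A$. In particular, $\varphi$ is generically finite onto its image, and
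\begin{equation}\label{sum}
\varphi(F)+\psi(Y')=A.
\end{equation}

\subsection{\bf The images of the fibers}\label{img}\

{\bf Claim \ref{img}.1.} {\em The variety $Z:=\varphi(F)$ is a translate of an abelian subvariety.}
\begin{proof}
Let $S:=\Stab(Z)$. For general $y\in Y'$, the corresponding fiber of $g$ is mapped by $a'$ onto $Z+\psi(y)$. So the class of $\psi(y)$ in $A/S$ depends only on the image of $y$ in $Y$. Hence $\psi$ induces a rational map $\bar\psi:Y\drw A/S$. By (\ref{sum}),
$$n-\dim S\leq(\dim F-\dim S)+\dim\overline{\bar\psi(Y)}.$$
Thus the image of $\bar\psi$ has dimension $\dim Y$.

Write $\bar\psi\circ g=q\circ\alb_{X'}$, where $q:\Alb(X')\rw A/S$ is a homomorphism followed by a translation. By Claim \ref{cov}.4, $\alb_{X'}$ is surjective and $\dim\Alb(X')=n$. So the image of $q$ has dimension $\dim Y$, and the fibers of $q$ have dimension $\dim F$.

The Albanese image of a general fiber of $g$ has dimension $\dim F$ and lies in a fiber of $q$. It is therefore a component of that fiber, hence a translate of an abelian subvariety. The same then holds for its image $Z+\psi(y)$ in $A$.
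\end{proof}

Adding opposite constants to $\varphi$ and $\psi$, we may assume that $\varphi(F)=B$ is an abelian subvariety. We have $0\neq B\neq A$.

\subsection{\bf The branch divisors of the fibers}\label{br}\

Set
$$\Lambda_1:=\{\lambda\in\Lambda\mid\lambda|_B=0\},\qquad\Lambda_2:=\Lambda\setminus\Lambda_1.$$

{\bf Claim \ref{br}.1.} {\em For every $\lambda\in\Lambda_2$, the map $\lambda\circ\psi$ is constant.}
\begin{proof}
Let $\Delta\subset B$ be the union of the prime divisors over which the field extension $\bC(F)/\bC(B)$ given by $\varphi$ is ramified. Choose $w\in W$ containing $\lambda$, and a point $P\in\Sigma$.

Take a general $y\in Y'$. By (\ref{sum}), $T:=B+\psi(y)$ is a general coset of $B$. The corresponding fiber of $g$ maps onto $T$, and its function field contains a square root of $u_w|_T$. So this field is ramified over every component of $D_{w,T}$. The fiber and its map to $T$ are birationally identified with $F$ and $\varphi+\psi(y)$. Thus $D_{w,T}\subset\Delta+\psi(y)$, and (\ref{Dw}) gives
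$$\{z\in B\mid\lambda(z)=P-\lambda(\psi(y))\}\subset\Delta.$$
The divisor $\Delta$ contains only finitely many fibers of the surjection $\lambda|_B:B\rw E$. Hence $\lambda\circ\psi$ takes finitely many values on a dense open subset of $Y'$, and it is constant.
\end{proof}

{\bf Claim \ref{br}.2.} {\em One of the sets $\Lambda_1$, $\Lambda_2$ is empty.}
\begin{proof}
Let $\mu\in\bZ^n$ be an integral combination of elements of $\Lambda_1$ and also of elements of $\Lambda_2$. Then $\mu$ vanishes on $B$ and, by Claim \ref{br}.1, is constant on $\psi(Y')$. By (\ref{sum}), $\mu=0$.

For $j\neq k$ consider the relation
$$x_j-(x_j+t)-x_k+(x_k+t)=0.$$
By the previous paragraph, the terms which belong to $\Lambda_1$ add up to zero. Any three of the four vectors are linearly independent. So all four lie in $\Lambda_1$, or all four lie in $\Lambda_2$. As $j$ and $k$ are arbitrary, the claim follows.
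\end{proof}

If $\Lambda_2$ is empty, then $B=0$, because $\Lambda$ spans $\bQ^n$. If $\Lambda_1$ is empty, then $\psi$ is constant by Claim \ref{br}.1, and $B=A$ by (\ref{sum}). Both are impossible. This contradiction proves Theorem \ref{main1}(2).

\section{\bf Bounding the degree of the fibers}

In this section we prove Theorem \ref{main2} and construct Example B.

\subsection{\bf The case $a(X)=A$}\label{sur}\

Assume that $a$ is surjective and $\chi(X)=0$. We use the notation of Subsection \ref{set}. Among the irreducible constituents of $\bC[\Omega]$, choose $\rho_0$ so that $B:=B(\rho_0)$ has the smallest dimension $b$. By Lemma \ref{crit}, $b\geq 1$.

There are prime divisors $D_1,\dots,D_s$, along each of which $\rho_0$ is branched, such that
$$B=\big(\Stab(D_1)\cap\dots\cap\Stab(D_s)\big)^0,\qquad 0\leq s\leq n-b.$$
Indeed, one may choose them successively so that the dimension of the intersection drops at each step.

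Let $M\subset\bC[\Omega]$ be the sum of the irreducible submodules which are branched along all of $D_1,\dots,D_s$. Let $N\subset G$ be the subgroup generated by the groups $I_D$, where $D$ runs over the prime divisors dominating $A/B$. Since $N$ is normal, all its orbits in $\Omega$ have the same size $d:=[NH:H]$.
\medskip

{\bf Claim \ref{sur}.1.} {\em One has $d\leq 2^s$.}
\begin{proof}
Let $\rho$ be an irreducible submodule of $M$. Then $B(\rho)\subset B$, and so $B(\rho)=B$ by the minimality of $b$. Thus $\rho$ is branched only along $B$-invariant divisors, which means that $N$ acts trivially on $\rho$. Therefore $M\subset\bC[\Omega]^N$.

We have $M\neq 0$, as $M$ contains $\rho_0$. Lemma \ref{count}, applied to $I_{D_1},\dots,I_{D_s}$, gives
$$\frac{|\Omega|}{d}=\dim\bC[\Omega]^N\geq\dim M\geq\frac{|\Omega|}{2^s}.\qedhere$$
\end{proof}

{\bf Claim \ref{sur}.2.} {\em One has $e_B(X)\leq d$.}
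\begin{proof}
Let $X_1$ be the normalization of $A$ in $\tilde K^{NH}$. Then $a$ factors through a morphism $X\rw X_1$ of degree $d$. By the definition of $N$ and by purity, the branch locus of $X_1\rw A$ is a $B$-invariant divisor. So $X_1\rw A$ is \'etale over a general coset $T$ of $B$. A component of $a^{-1}(T)$ therefore maps with degree at most $d$ onto a connected \'etale cover of $T$.
\end{proof}

The two claims give the next statement.

\begin{thm}\label{surj}
Let $a:X\rw A$ be a surjective, generically finite morphism from a nonsingular projective variety with $\chi(X)=0$ to an abelian variety. Then $e_B(X)\leq 2^{\dim A-\dim B}$ for some nonzero abelian subvariety $B\subset A$.
\end{thm}

\subsection{\bf The general case}\

\begin{proof}[Proof of Theorem \ref{main2}]
(1) Let $Z:=a(X)$ and $B_0:=\Stab(Z)^0$. By Lemma \ref{ueno}, $B_0\neq 0$. For each nonzero abelian subvariety $B\subset B_0$, let $U_B\subset X$ be the dense open set swept out by the general fibers used in Definition \ref{ess}.

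Choose a very general point $x\in X$, lying in all the $U_B$. Let $X_0$ be the component through $x$ of the fiber of $X\rw Z/B_0$. It is generically finite onto a coset of $B_0$, and $\chi(X_0)=0$ by Lemma \ref{ueno}. Theorem \ref{surj} gives an abelian subvariety $B\subset B_0$, of dimension $b\geq 1$, with
$$e_B(X_0)\leq 2^{\dim B_0-b}\leq 2^{n-b}.$$
Since $X_0$ meets $U_B$, we have $e_B(X)=e_B(X_0)$. This proves (1).

(2) Let $F\rw T'$ be as in Definition \ref{ess}. There is an isogeny onto $T'$ from a principally polarized abelian variety $(T'',\Theta)$. The divisor $3\Theta$ is very ample of degree $3^b\,b!$. So a general curve section of $T''$ has gonality at most $3^b\,b!$, and the same holds for its image $C\subset T'$.

Take a general point $x\in F$ and a translate of $C$ through the image of $x$. A component through $x$ of its preimage in $F$ is a curve of degree at most $2^{n-b}$ over that translate. Its gonality is at most
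$$2^{n-b}\cdot 3^b\,b!\leq 3^n\,n!.$$
The varieties $F$ sweep out a dense open subset of $X$, so (2) follows.
\end{proof}

\subsection{\bf Construction of Example B}\label{exB}\

Let $n=2k+1$ with $k\geq 1$. We apply Subsection \ref{cov} to the set
$$\Lambda:=\{(1,i,i^2,\dots,i^{n-1})\mid 1\leq i\leq 3k\}.$$
Any $n$ of its elements are linearly independent. Divide $\Lambda$ into $k$ triples. Let $W$ consist of the subsets which meet every triple in $0$ or $2$ elements. Condition (C1) holds, since such a subset has at most $2k<n$ elements.
\medskip

{\bf Claim \ref{exB}.1.} {\em Condition {\rm (C2)} holds.}
\begin{proof}
Fix $w\in W$ with $2k$ elements. Let $w^{(i)}$ be obtained from $w$ by deleting its two elements in the $i$-th triple. Together with the whole $i$-th triple, $w^{(i)}$ forms a basis of $\bQ^n$. Adding to $w^{(i)}$ any two elements of that triple gives a member of $W$ which spans a hyperplane. The three hyperplanes so obtained intersect in the span of $w^{(i)}$. Finally, the $w^{(i)}$ are subsets of the independent set $w$ with empty intersection. So their spans intersect in $0$.
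\end{proof}

By Claims \ref{cov}.1, \ref{cov}.2 and \ref{cov}.4, the variety $X=X(\Lambda,W)$ lies in ${\mathfrak X}_n$, its Albanese map is surjective and $\Alb(X)\rw A$ is an isogeny. An isogeny does not change the numbers $e_B(X)$, so we may compute them on $A$.
\medskip

{\bf Claim \ref{exB}.2.} {\em One has $e_B(X)\geq 2^{(n-1)/3}$ for every abelian subvariety $B\neq 0$ of $A$.}
\begin{proof}
At most $n-1=2k$ elements of $\Lambda$ vanish on $B$. Let $r_i$ be the number of elements of the $i$-th triple which do not vanish on $B$. Then $\sum_i r_i\geq k$. The space $W/W_B$ is the projection of $W$ to the corresponding coordinates. Its dimension is
$$\sum_{i=1}^k\min(r_i,2)\geq\frac23\sum_{i=1}^k r_i\geq\frac{2k}{3}=\frac{n-1}{3}.$$
We conclude by Claim \ref{cov}.1.
\end{proof}

\end{document}
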